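\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bn}{\mathbf n}
\begin{document}
\title{Timing the Spontaneous Breakdown of Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theories of spontaneous unitarity breaking rest on two claims. A weak non-unitary field should reduce a macroscopic superposition in a way that is independent of its details, and it should leave ordered states intact. Here we prove sharp versions of both claims for all spin Hamiltonians with few-body interactions of bounded local strength, at any temperature. A field is amplified by the system size if and only if it couples to a kink in the free energy. Ordered states withstand every such field of strength $\epsilon$, including non-linear and random ones, for a time of order $\epsilon^{-1/3}$. This exponent is optimal, even for the nearest-neighbour Heisenberg antiferromagnet, and it replaces the law $\epsilon^{-1/2}$ previously inferred from numerics. For the Lieb--Mattis model with coupling $J$ we find the exact scaling limit, in which a N\'eel state opposed to the field starts to turn at the time $(3/\epsilon J^2)^{1/3}$.
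\end{abstract}

\section{Introduction}
Whether Schr\"odinger's equation holds for objects of every size is becoming an experimental question. Interference has been seen with large molecules~\cite{Arndt}, and proposals exist for superposing far heavier bodies~\cite{Marshall}. A theory that is to be tested by these experiments must say which modifications of quantum dynamics a large object responds to, and on which time scales.

Van Wezel proposed that the low-lying states responsible for spontaneous symmetry breaking, known as the thin spectrum, make an ordered object of $N$ particles singularly sensitive to non-unitary fields~\cite{vW1,vW2}. The central claim of~\cite{vW2} is that only the coupling to the order parameter is amplified. A field of strength $\epsilon$ then reduces a cat state within a time $1/N\epsilon$, whatever its detailed form, while ordered states remain stable. The further claim that Born's rule follows automatically was later shown to fail for linear fields~\cite{Mertens1}, and non-linear models were built to recover it~\cite{Mertens1,Mertens2,Mukherjee1,Mukherjee2}. These models take the reduction to a few rigid pointer states as given. The support for that reduction comes from collective models such as the Lieb--Mattis antiferromagnet. There the time needed to turn an ordered state was found numerically to scale as $(\epsilon J)^{-1/2}$~\cite{vW1}, while in~\cite{Mertens2} it is taken to grow with $N$. General stability results exist for noise and local measurements~\cite{Shimizu} and for Hermitian perturbations~\cite{Yin}. A non-unitary field poses a different problem, because it can promote components of the wavefunction that are exponentially small in $N$.

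Here we treat this problem for general many-body Hamiltonians, assuming neither a gap, nor translation invariance, nor zero temperature. We first give a model-independent description of ordered states and prove that they survive for a time of order $\epsilon^{-1/3}$ (Theorem~\ref{stab}). We then determine exactly which fields are amplified (Theorem~\ref{univ}). Finally we show that the exponent $1/3$ cannot be improved, either in the Lieb--Mattis model (Theorem~\ref{LM}) or for short-range interactions (Theorem~\ref{short}).

\section{Spontaneous Symmetry Breaking}
We consider $N$ finite-dimensional spins and set $\hbar=k_B=1$. Operators and states belong to sequences labelled by $N$, and $o(\cdot)$ refers to $N\to\infty$. Constants $C$ are independent of $N$ and may change from line to line.

Let $\cL(k,g)$ be the set of operators $A=\sum_I A_I$ in which each $A_I$ acts on a non-empty set $I$ of at most $k$ spins, with $\sum_{I\ni i}\|A_I\|\le g$ for every spin $i$. Then $\|A\|\le gN$. We fix $k$, write $\cL=\cL(k,1)$, and choose the unit of energy so that the Hamiltonian $H$ lies in $\cL$. Counting overlapping terms gives
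\begin{equation}
[\cL(k,g),\cL(k',g')]\subset \cL\big(k+k',\,2(k+k')gg'\big). \label{comm}
\end{equation}
For $A,B\in\cL$, the $n$-fold commutator of $A$ with $B$ thus lies in $\cL((n+1)k,(2k)^n(n+1)!)$. Summing the commutator series, as in~\cite{AKL}, we obtain
\begin{equation}
\|e^{zA}Be^{-zA}\|\le 4N \qquad (|z|\le 1/4k). \label{conj}
\end{equation}

The spins may be entangled with an inactive partner, such as a measured particle or a decoupled heat bath. We write the joint pure state as a matrix $X$ on which spin operators act from the left. Its norm $\|X\|$ is the Hilbert--Schmidt norm, and expectation values are taken in $\rho=XX^\dagger/\|X\|^2$. The cat state $|1\rangle X_1+|2\rangle X_2$, with orthogonal partner states, is written $X_1\oplus X_2$.

Fix a temperature $T\ge0$. Let $F=F(H)$ be the free energy, which is the ground state energy if $T=0$. The excess free energy of a state is
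\[
\Delta=\Tr\rho H+T\Tr\rho\ln\rho-F\ge0 .
\]
To control rare components as well, take $0<s\le\min(1/4k,1/4T)$ and define
\[
\cN_s(X)=\big\|e^{s(H-F)}X\big\|_\nu,\qquad \frac1\nu=\frac12-sT,\qquad R_s(X)=\frac1s\ln\frac{\cN_s(X)}{\|X\|},
\]
where $\|\cdot\|_\nu$ is the Schatten norm. Then
\begin{equation}
\Delta\le R_s . \label{renyi}
\end{equation}
At $T=0$ this is Jensen's inequality. At $T>0$, $\Delta/T$ is the relative entropy of $\rho$ with respect to the Gibbs state, and $R_s/T$ is the sandwiched R\'enyi divergence of order $\nu/2>1$. That divergence is non-decreasing in its order and tends to the relative entropy at order one~\cite{Renyi}.

We call $X$ \emph{thin} if $R_s(X)=o(N)$ for some fixed $s$. The purified Gibbs state is thin. So is, at $T=0$, any superposition of levels with excitation energy $o(N)$, and in particular any wavepacket in the low-lying tower of~\cite{Anderson,KT}.

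\begin{lemma}\label{tools}
Let $A\in\cL$ be Hermitian and let $u,p$ be real. With constants that depend only on $k$:

(a) Every state satisfies $|\av{i[H,A]}|\le C\sqrt{N\Delta}$.

(b) For invertible $V$, $R_s(VX)\le R_s(X)+s^{-1}\ln(\|e^{sH}Ve^{-sH}\|\,\|V^{-1}\|)$. In particular, $R_s(e^{uA}X)\le R_s(X)+5|u|N/s$.

(c) $\cN_{s/2}(e^{ipA}X)\le e^{C_1p^2N}\cN_s(X)$.
\end{lemma}

\begin{proof}
(a) We use a double commutator, as in~\cite{HvdL,KT}. The unitary $e^{ipA}$ preserves entropy, so Taylor's theorem gives
\begin{equation}
0\le\Delta(e^{ipA}X)\le\Delta(X)+p\av{i[H,A]}+\tfrac12p^2\|[A,[A,H]]\| . \label{kick}
\end{equation}
Hence $\av{i[H,A]}^2\le2\Delta\|[A,[A,H]]\|$ for any Hermitian $A$. Now use~\eqref{comm}.

(b) The first statement follows from the definition, and the second from~\eqref{conj}.

(c) We differentiate a norm with a moving exponent, following Gross~\cite{Gross}. For $0\le y\le1$ put $r=s(1-y/2)$, $1/\nu=1/2-rT$ and $Y=e^{r(H-F)}e^{iypA}X$. Let $\omega$ be the density matrix proportional to $(YY^\dagger)^{\nu/2}$. The derivative of $\ln\|Y\|_\nu$ with respect to $1/\nu$ is the entropy of $\omega$, so
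\[
\frac{d}{dy}\ln\|Y\|_\nu=-\frac s2\Delta(\omega)+p\Tr\omega\, i[H,A_r],\qquad A_r=\frac12\int_{-r}^re^{zH}Ae^{-zH}dz .
\]
The operator $A_r$ is Hermitian, and the $n$th term of its commutator series lies in $\cL((n+1)k,s(n+1)2^{-n})$. Applying~\eqref{comm} term by term gives $\|[A_r,[A_r,H]]\|\le Cs^2N$. By the proof of (a), the derivative is at most $-s\Delta/2+Cs|p|\sqrt{N\Delta}\le C_1p^2N$.
\end{proof}

Order is signalled by a kink in the free energy~\cite{Griffiths}. For Hermitian $B\in\cL$, the functions $\phi_N(h)=[F(H)-F(H-hB)]/N$ are convex and uniformly Lipschitz. We pass to a subsequence on which they converge, and let $b_-\le b_+$ be the left and right slopes of the limit at $h=0$. We call $B$ an \emph{order parameter} if $b_-<b_+$.

A \emph{pointer state} for $A$ with value $a$ is a normalised thin state in which $A$ has at most Gaussian fluctuations. That is, for some fixed $\gamma$ and each real $u$,
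\begin{equation}
\|e^{u(A-aN)}X\|\le e^{\gamma u^2N+o(N)} . \label{pointer}
\end{equation}
Every order parameter has such states.

\begin{lemma}\label{order}
(a) In a thin state, the distribution of $B/N$ concentrates on $[b_-,b_+]$.

(b) For each sign there is a thin state in which $B/N\to b_\pm$ in probability.

(c) If $A/N\to a$ in probability in some thin state, then there is a pointer state for $A$ with value $a$.
\end{lemma}

\begin{proof}
(a) The variational principle gives $h\av B\le\Delta+N\phi_N(h)$, so thin states have $\av B/N\le b_++o(1)$. For fixed $\ell$ and $0\le u\le\ell/N$, the states $e^{uB}X$ are uniformly thin, and their mean value of $B$ is $\partial_u\ln\|e^{uB}X\|$. Hence $\av{e^{2\ell B/N}}\le e^{2\ell b_++o(1)}$. The probability of $B/N>b_++\delta$ is then at most $e^{-2\ell\delta+o(1)}$, with $\ell$ arbitrary. The lower end is treated in the same way.

(b) Let $X_h$ be the purified Gibbs state, or a ground state, of $H-hB$ with $h>0$. The variational principle gives $\av B\ge N\phi_N(h)/h$. By~\eqref{conj},
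\[
\cN_s(X_h)\le\|e^{s(H-F)}e^{-s(H-hB-F(H-hB))}\|\le e^{5shN}.
\]
Letting $h\to0$ slowly with $N$ gives a thin state with $\av B/N\ge b_+-o(1)$, and (a) completes the argument. Negative $h$ gives $b_-$.

(c) Put $\gamma=2C_1$ and
\[
G_a=e^{-(A-aN)^2/4\gamma N}=\sqrt{\gamma N/\pi}\int e^{-\gamma Np^2}e^{ip(A-aN)}dp .
\]
Lemma~\ref{tools}(c) and completing a square give
\begin{equation}
\cN_{s/2}(G_aX)\le\sqrt2\,\cN_s(X),\qquad\|e^{u(A-aN)}G_a\|\le e^{\gamma u^2N}. \label{filter}
\end{equation}
By hypothesis $\|G_aX\|\ge e^{-o(N)}\|X\|$, so $G_aX/\|G_aX\|$ is a pointer state.
\end{proof}

\section{Spontaneous Unitarity Breaking}
We now let the state evolve according to
\begin{equation}
\dot X_t=\big[-iH+\epsilon(t)K(t)\big]X_t,\qquad K(t)\in\cL,\quad\epsilon(t)\ge0 . \label{eom}
\end{equation}
The field $K$ need not be Hermitian. The evolution in~\cite{vW2} is the case in which $K$ is a fixed order parameter. Our bounds are uniform in the function $K(t)$, so they also hold along every solution of an equation in which $K$ is random or depends on the state.

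We call $\lambda(t)=N\int_0^t\epsilon\,dt'$ the \emph{dose}. By~\eqref{conj}, the propagator $V$ of~\eqref{eom} obeys $\|e^{sH}Ve^{-sH}\|\le e^{4\lambda}$ and $\|V^{-1}\|\le e^\lambda$. Therefore
\begin{equation}
R_s(X_t)\le R_s(X_0)+5\lambda(t)/s . \label{dose}
\end{equation}

To follow a Hermitian $A\in\cL$ together with its rare fluctuations, we study the tilted state $Y_t=e^{uA}X_t$, where $|u|\le1/4k$ and $u$ may depend on time. Since $e^{uA}He^{-uA}=H+u[A,H]+O(u^2N)$, Lemma~\ref{tools}(a) gives
\begin{equation}
\Big|\frac d{dt}\ln\|Y_t\|-\dot u\av A_{Y_t}-\epsilon\operatorname{Re}\av{e^{uA}Ke^{-uA}}_{Y_t}\Big|\le C|u|N\sqrt E . \label{tilt}
\end{equation}
Here $E$ is any upper bound on both $u^2$ and $\Delta(Y_t)/N$ over the time interval considered. The tilt is itself only a small additional dose. By~\eqref{renyi}, \eqref{dose} and Lemma~\ref{tools}(b), we may always take
\begin{equation}
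E=R_s(X_0)/N+5\big(\lambda/N+\max|u|\big)/s . \label{E}
\end{equation}
For constant $u$, define $\Lambda_t(u)=\ln(\|e^{u(A-aN)}X_t\|/\|X_t\|)$. Using Jensen's inequality and integrating~\eqref{tilt}, we find
\begin{equation}
u\big(\av A_t-aN\big)\le\Lambda_t(u)\le\Lambda_0(u)+5\lambda(t)+C|u|Nt\sqrt E . \label{main}
\end{equation}

\begin{theorem}\label{stab}
Let $X_0$ be a pointer state for $A$ with value $a$, and let $\epsilon(t)\le\epsilon\le(4k)^{-3/2}$. Then for every $t>0$,
\[
\limsup_{N\to\infty}\ \sup_{K,\ t'\le t}\Big|\frac{\av A_{t'}}N-a\Big|\le\delta(t):=C\big(\sqrt{\epsilon t}+\epsilon^{1/3}t\big),
\]
where $C$ depends only on $k$, $s$ and $\gamma$. The probability of $|A/N-a|>2\delta(t)$ is exponentially small in $N$.
\end{theorem}

\begin{proof}
We may assume $\epsilon^{1/3}t\le1$, since otherwise the claim is trivial. Take $u=\pm\min(\sqrt{\epsilon t},\epsilon^{2/3})$. Equation~\eqref{E} gives $E\le C\epsilon^{2/3}+o(1)$. By~\eqref{pointer} and~\eqref{main},
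\[
\frac{\Lambda_{t'}(u)}{|u|N}\le\gamma|u|+\frac{5\epsilon t}{|u|}+C\epsilon^{1/3}t+o(1)\le\delta(t)+o(1).
\]
This bounds the mean, and Markov's inequality bounds the probability.
\end{proof}

The limit $N\to\infty$ is taken first here, so that the dose diverges. The pointer nevertheless stays in place for all $t\ll\epsilon^{-1/3}$.

An ordinary stray field, for which $K$ is anti-Hermitian, obeys a stronger bound. It conserves entropy, and Lemma~\ref{tools}(a) gives $\dot\Delta\le C\epsilon\sqrt{N\Delta}$. Thus $\sqrt{\Delta/N}\le C\epsilon t+o(1)$, and $\av A/N$ moves by at most $C\epsilon t(1+t)+o(1)$. A unitary perturbation therefore needs a time of at least order $\epsilon^{-1/2}$ to move a pointer.

\section{The Unitarity Breaking Field}
The reduction of a cat state takes place at a dose of order one. In that regime we can identify exactly which properties of the field matter.

\begin{theorem}\label{univ}
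Let $X_t$ and $X'_t$ solve~\eqref{eom} with fields $K$ and $K'$, starting from the same normalised thin state. Let the total dose be at most $\lambda_0$, independent of $N$.

(a) Let the fields depend on $t$ and $\rho$, with $\|K'(t,\rho)-K'(t,\rho')\|\le CN\|\rho-\rho'\|_1$. Suppose that for every sequence $(t_N,\rho_N)$, the Hermitian operators $B_1,B_2$ in $(K-K')(t_N,\rho_N)=B_1+iB_2$ have $b_\pm=0$ along every convergent subsequence. Then $\sup_{t\ge0}\|X_t-X'_t\|\to0$.

(b) Let $K(t)=K'(t)+c(t)B$, with $c(t)$ complex and bounded, and let $B/N\to b$ in probability in the initial state. Then, uniformly on bounded time intervals,
\[
X_t=\exp\Big(Nb\int_0^t\epsilon c\,dt'\Big)X'_t+o(1).
\]
\end{theorem}

\begin{proof}
(a) By~\eqref{dose}, $X_{t_N}$ is thin for any choice of times $t_N$. Lemma~\ref{order}(a) then gives $\sup_t\|(K-K')(t,\rho_t)X_t\|=o(N)$. Both solutions have norms between $e^{-\lambda_0}$ and $e^{\lambda_0}$, so $\|\rho_t-\rho'_t\|_1\le C\|X_t-X'_t\|$. Hence
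\[
\frac d{dt}\|X_t-X'_t\|\le\epsilon(t)N\big(o(1)+C\|X_t-X'_t\|\big),
\]
and Gronwall's inequality proves the claim.

(b) Apply~\eqref{main} with $A=B$, $a=b$ and $u=\pm\ell/N$. Both $\Lambda_0(u)$ and $E$ are $o(1)$. At time $t$, the probability of $|B/N-b|>\delta$ is thus at most $2e^{10\lambda_0-2\ell\delta+o(1)}$ for every $\ell$. So $\|(B-bN)X_t\|=o(N)$, and Duhamel's formula lets us replace $B$ by $bN$ in the equation for $X_t$.
\end{proof}

Adding a multiple of the identity to the field does not change $\rho$. Part (a) therefore says that any term without a kink may be dropped. Conversely, if $B$ has a kink, Lemma~\ref{order} supplies pointer states $X_\pm$ with values $b_\pm$. By part (b), the term $cB$ multiplies the ratio of amplitudes in $X_+\oplus X_-$ by $\exp[N(b_+-b_-)\int\epsilon c\,dt]$. A term is thus amplified by the factor $N$ if and only if it is an order parameter, and the rate is set by the jump in the slope of the free energy.

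This class is larger than the set of fields with a component along the conventional order parameter. In the Lieb--Mattis model of the next section, pair up the spins of the two sublattices and let $B$ be the sum of $s^z_is^z_j$ over the pairs. This operator is even under spin reversal and trace-orthogonal to every staggered field. Yet $\av B/N$ equals $-1/8$ for N\'eel order along $z$ and $0$ for order along $x$. Both states are thin, so $B$ has a kink and is amplified.

We can now lift the two-state collapse model of~\cite{Mertens1,Mertens2} to the full many-body dynamics. Let $X_\pm$ be pointer states for $A$ with values $\pm a$, where $a>0$, and start from $\sqrt{w_+}X_+\oplus\sqrt{w_-}X_-$ with positive weights that sum to one. Take a small constant $\epsilon$ and
\[
K=\tfrac12\big(\av A/N+a\xi\big)A,
\]
with $\xi$ uniform on $[-1,1]$. Both branches experience the same time-dependent field. By Theorem~\ref{stab}, their mean values $a_\pm(t)$ of $A/N$ stay within $\delta(t)+o(1)$ of $\pm a$. Their weights obey
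\[
\frac d{dt}\ln\frac{w_+}{w_-}=\epsilon N(a_+-a_-)(w_+a_++w_-a_-+a\xi).
\]
With $z=w_+-w_-$, the last factor is within $\delta(t)+o(1)$ of $a(z+\xi)$. Suppose that $z(0)+\xi>0$, which has probability $w_+(0)$. Since $\delta(t)\to0$ as $t\to0$, the right side is positive and of order $N$ on an initial interval independent of $N$, and $z\to1$ there. Because $1+\xi>2w_-(0)$, it remains positive for as long as $\delta(t)\le a\min w_\pm(0)$. The case $z(0)+\xi<0$ is symmetric.

For any $H$ and $T$ that admit such pointer states, this field therefore gives instantaneous reduction with Born's probabilities as $N\to\infty$, and the outcome lasts for a time of order $\epsilon^{-1/3}$. Born's rule is here a property of the chosen field, and the problem of superluminal signalling in such models~\cite{Signal} remains.

\section{The Turning Time}
It remains to show that ordered states really do move on the time scale $\epsilon^{-1/3}$. We begin with the Lieb--Mattis model~\cite{LiebMattis} at $T=0$, as used in~\cite{vW1}:
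\[
H=\frac{2J}N\,\bS_1\cdot\bS_2,\qquad\bS=\bS_1+\bS_2,\qquad\bM=\bS_1-\bS_2 .
\]
Here $\bS_{1}$ and $\bS_2$ are the total spins of two sublattices, each of $N/2$ spins one half. We set $J=1$ in the derivations. All states below have maximal sublattice spins, so that $H=\bS^2/N$ up to a constant.

Let $\psi$ be the N\'eel product state with $M_z=L=N/2$. Its weight on total spin $S$ is the squared Clebsch--Gordan coefficient
\[
\frac{2S+1}{L+1}\prod_{j=1}^S\frac{L+1-j}{L+1+j}\le\frac{2S+1}{L+1}\,e^{-S(S+1)/(L+1)} .
\]
Hence $R_s(\psi)=O(1)$. By Hoeffding's lemma, $\psi$ is a pointer state for every component of $\bM$.

\begin{theorem}\label{LM}
Let $\psi$ evolve in the field $K=\bn\cdot\bM$ of constant strength $\epsilon$, where the unit vector $\bn$ makes an angle $\vartheta\in[0,\pi]$ with the $z$ axis. For $t=\tau(\epsilon J^2)^{-1/3}$ with $\tau>0$ fixed,
\begin{equation}
\lim_{\epsilon\to0}\lim_{N\to\infty}\frac2{Nt}\int_0^t\av{\bn\cdot\bM}\,dt'=\max_{x\ge0}\Big[\frac{\sin\vartheta-\sin(\vartheta-x)}x-\frac{x^2}{2\tau^3}\Big]. \label{scaling}
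\end{equation}
The inner limit may be read as either $\limsup$ or $\liminf$.
\end{theorem}

The mechanism is a competition between rare components. The part of $\psi$ with total spin $N\mu$ has amplitude $e^{-N|\mu|^2}$ and precesses at the rate $2|\mu|$. Turning within a time $t$ thus costs an exponent of order $N/t^2$, and gains one of order $\epsilon Nt$. This picture of trajectories weighted by their gain is familiar from semiclassical treatments of non-Hermitian dynamics~\cite{Graefe,Holmes}. The proof shows that it becomes exact in the present limit.

\begin{proof}
Put $\eta=\epsilon^{1/3}$, $\mu_0=\sqrt{2\tau}\,\eta$ and $U_\pm(t)=e^{t(-iH\pm\epsilon K)}$. Constants may depend on $\tau$. We take $\eta$ small, and then $N$ large.

\emph{Wavepackets.} For $\mu$ and $p$ in the $xy$ plane, define
\[
\chi_\mu=\int d^2p\;e^{-\eta N|p|^2}e^{ip\cdot(\bS-N\mu)}\psi,\qquad\text{so that}\qquad\psi=\Big(\frac N{2\pi}\Big)^2\int d^2\mu\;\chi_\mu .
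\]
The integrand is entire, so we may replace $ip$ by $q+ip$ for any real $q$ in the plane. Let $v\in\mathbb R^3$ have planar part $v_\perp$, and let $|v|,|q|\le r\le1$. On a single spin $\mathbf s$, the operator $W=e^{-ip\cdot\mathbf s}e^{v\cdot\mathbf s}e^{(q+ip)\cdot\mathbf s}$ has determinant one. Its Dyson expansion is $1+v'\cdot\mathbf s+O(r^2)$, uniformly in $p$, where $v'$ is real, $|v'|\le2r$ and $|v'-v-q|\le2r|p|$. Since $\det W^\dagger W=1$,
\[
\|W{\uparrow}\|^2\,\|W{\downarrow}\|^2=1+|(W^\dagger W)_{\uparrow\downarrow}|^2\le1+|v_\perp+q|^2+C(r^2|p|+r^3).
\]
The state $\psi$ consists of $N/2$ such pairs. Integrating over $p$ gives
\begin{equation}
\frac1N\ln\|e^{v\cdot(\bS-N\mu)}\chi_\mu\|\le\frac{|v_\perp+q|^2}4-(v+q)\cdot\mu+C\Big(\eta r^2+r^3+\frac{r^4}\eta\Big). \label{packet}
\end{equation}
With $v=0$, and $q$ parallel to $\mu$ of length $2\min(|\mu|,\mu_0)$, this yields
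\begin{equation}
N^{-1}\ln\|\chi_\mu\|\le-|\mu|\min(|\mu|,\mu_0)+C\eta^3 . \label{norm}
\end{equation}

Until the last step we take $|\mu|\le\mu_0$, and all estimates are uniform in such $\mu$. The overlap with the N\'eel state is $\av{\psi|\chi_\mu}=\int d^2p\,e^{N\Phi(q+ip)}$, where
\[
\Phi(\zeta)=\eta\,\zeta\cdot\zeta-\zeta\cdot\mu+\ln\cosh\big(\tfrac12\sqrt{\zeta\cdot\zeta}\big).
\]
Choose for $q$ the real minimum of $\Phi$, which is $q=4\mu+O(\eta^2)$ and has a positive definite Hessian. Because $|\operatorname{Re}\sqrt{\zeta\cdot\zeta}|\le|q|$, the modulus of the integrand is at most $e^{N\Phi(q)-\eta N|p|^2}$. After rescaling $p$ by $\sqrt N$, dominated convergence shows that $Ne^{-N\Phi(q)}\av{\psi|\chi_\mu}$ has a positive limit. Thus
\begin{equation}
N^{-1}\ln|\av{\psi|\chi_\mu}|=-2|\mu|^2+O(\eta^3), \label{overlap}
\end{equation}
and in particular $\|\chi_\mu\|\ge e^{-C\eta^2N}$.

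Let $\chi=\chi_\mu/\|\chi_\mu\|$, let $D=N/2-M_z$ count the flipped spins, and put $u=\eta^{15/8}$. Then
\begin{equation}
\|e^{v\cdot(\bS-N\mu)}\chi\|\le e^{C\eta^2N}\quad(|v|\le\eta^{3/4}),\qquad\|e^{uD}\chi\|\le e^{C\eta^2N}. \label{sharp}
\end{equation}
The first bound is~\eqref{packet} with $q=-v_\perp$ and $r=\eta^{3/4}$. For the second, each spin in $e^{ip\cdot\bS}\psi$ is flipped with probability $\sin^2(|p|/2)$. Hence $\|e^{uD}e^{ip\cdot\bS}\psi\|\le e^{CuN|p|^2}$, which the Gaussian weight absorbs because $u\ll\eta$.

\emph{Motion of a packet.} Up to a phase, $X_{t'}=e^{2it'\mu\cdot\bS}U_\pm(t')\chi$ solves~\eqref{eom} with the Hamiltonian $H_\mu=(\bS-N\mu)^2/N\in\cL(2,C)$ and the field $\pm\bn(t')\cdot\bM$. Here $\bn(t')$ is $\bn$ rotated about $\mu$ through the angle $2|\mu|t'$.

The first bound in~\eqref{sharp} remains true for $X_{t'}$, $t'\le t$, with a larger $C$. This follows from~\eqref{conj}, since $\bS$ commutes with $H$, the dose is $\tau\eta^2N$, and rotations about $\mu$ preserve $|v|$ and $v\cdot\mu$. Using~\eqref{conj} once more, the tilted state $e^{uD}X_{t'}$ satisfies
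\[
\av{\cosh[2\eta^{3/4}(S_j-N\mu_j)]}\le e^{CuN}\qquad(j=x,y,z).
\]
The function $y\mapsto\cosh\sqrt y$ is convex, so in that state $\av{H_\mu}\le CNu^2\eta^{-3/2}=CN\eta^{9/4}$. As $H_\mu\ge0$, we may use $E=C\eta^{9/4}$ in~\eqref{main}, with $A=D$ and $a=0$. The result is
\[
\av D_{t'}/N\le C(\eta^2/u+t\eta^{9/8})\le C\eta^{1/8}.
\]
Since $|\av\bM|\le N/2$, the vector $2\av\bM/N$ lies within $C\eta^{1/16}$ of the unit vector along $z$. Let $\bar n(\mu)$ be the average of $n_z(t')$ over $[0,t]$. Integrating the growth rate of the norm gives
\begin{equation}
N^{-1}\ln\big(\|U_\pm(t)\chi_\mu\|/\|\chi_\mu\|\big)=\pm\tfrac12\epsilon t\,\bar n(\mu)+O(\eta^{2+1/16}). \label{gain}
\end{equation}

\emph{Recombining the packets.} We claim that
\begin{equation}
N^{-1}\ln\|U_+(t)\psi\|=\max_\mu\big[\tfrac12\epsilon t\,\bar n(\mu)-|\mu|^2\big]+O(\eta^{2+1/16}). \label{var}
\end{equation}
The maximum is at least $-\tau\eta^2/2$, and is attained with $|\mu|\le\mu_0$. By~\eqref{norm} and $\|U_+\|\le e^{\tau\eta^2N/2}$, the packets with $|\mu|>\mu_0$ contribute at most $e^{-\tau\eta^2N}$ to the norm. The triangle inequality, with~\eqref{norm} and~\eqref{gain}, then gives the upper bound.

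For the lower bound we must exclude destructive interference. The identity $U_-^\dagger U_+=1$ does so, since it implies
\[
\|U_+\psi\|\ge|\av{\chi_\mu|\psi}|\,/\,\|U_-\chi_\mu\| .
\]
Inserting~\eqref{norm}, \eqref{overlap} and~\eqref{gain} proves~\eqref{var}.

Finally, $\ln\|U_+\psi\|=\epsilon\int_0^t\av{\bn\cdot\bM}dt'$. At fixed $x=2|\mu|t$, the largest value of $\bar n(\mu)$ is $x^{-1}\int_0^x\cos(\vartheta-y)\,dy$. Dividing~\eqref{var} by $\epsilon t/2$ gives~\eqref{scaling}.
\end{proof}

For $\vartheta=\pi$ the initial state is exactly orthogonal to the favoured one. We have $(\sin x)/x\ge1-x^2/6$, with equality to second order, so the right side of~\eqref{scaling} equals $-1$ precisely when $\tau^3\le3$. The state is therefore frozen until the sharply defined time
\[
t_*=(3/\epsilon J^2)^{1/3},
\]
and turns afterwards. For $\vartheta=\pi/2$, which is the case simulated in~\cite{vW1}, the choice $x=2$ shows that the right side exceeds $1/2$ at $\tau^3=10$. Together with Theorem~\ref{stab}, this fixes the time needed to reach half of full alignment to be of order $(\epsilon J^2)^{-1/3}$. The law $(\epsilon J)^{-1/2}$, obtained in~\cite{vW1} at finite size, thus does not hold for weak fields in the thermodynamic limit.

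The same exponent limits short-range systems. Let $H$ have finite range on a lattice, and let $Q$, $A$ and $B$ be Hermitian sums of single-site operators, with $A,B\in\cL$. We assume a broken continuous symmetry with a finite susceptibility $\kappa$:
\begin{gather}
[H,Q]=0,\qquad i[Q,A]=B,\qquad i[Q,B]=-A,\qquad b_+=m>0,\notag\\
F(H-hQ)\ge F(H)-\tfrac12\kappa h^2N\quad\text{for all real }h . \label{hyp}
\end{gather}
These conditions hold, with $Q=S_z$, $A\propto M_y$ and $B\propto M_x$, for the nearest-neighbour Heisenberg antiferromagnet of spin at least one on even periodic cubic lattices in three dimensions, at low temperature. The last inequality is Gaussian domination for a uniform field~\cite{DLS,KLS}. The long-range order $\av{\bM^2}\ge cN^2$ proved in~\cite{DLS} implies $m>0$, by Lemma~\ref{order}(a).

\begin{theorem}\label{short}
Under~\eqref{hyp} there are positive constants $s,\gamma,\delta_0,C$ with the following property. For every small $\epsilon$ there is, along a subsequence of $N$, a pointer state for $A$ with constants $s$ and $\gamma$ in which the field $K=A$ of strength $\epsilon$, switched on at a suitable time, changes $\av A/N$ by $\delta_0$ before $t=C\epsilon^{-1/3}$.
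\end{theorem}

\begin{proof}
Take a normalised thin state $X$ in which $B/N\to m$. The operators $A/N$ and $B/N$ commute as $N\to\infty$, so they have a joint limiting distribution along a subsequence. By symmetry and Lemma~\ref{order}(a), it is supported in the disc of radius $m$. Hence $A/N\to0$. Rotating $X$ and applying Lemma~\ref{order}(c) gives a pointer state $P_a$ for every value $|a|\le m$ of $A/N$.

\emph{A moving state.} Fix an integer $n$ and a small $c>0$, to be chosen in that order. For $\theta\ge1$ put $p=c/\theta$. Starting from $X$, attempt the following step $n$ times: evolve freely for at most a time $\theta$, and apply the kick $e^{ipA}$ as soon as $\av{i[H,A]}\le pN$.

By Lemma~\ref{tools}(c), all states encountered satisfy $\cN_{s'}\le e^{C_1np^2N+o(N)}$ with $s'=s/2^n$. They therefore have $\Delta\le R_{s'}\le C_np^2N+o(N)$. By Lemma~\ref{tools}(a) and~\eqref{comm}, $\av B/N$ changes by at most $C_nc+o(1)$ in total. The kicks leave the distribution of $A$ unchanged, so~\eqref{main} with $u=\pm\ell/N$ shows that $A/N$ stays concentrated on $[-C_nc,C_nc]$. We choose $c$ such that $C_nc<m/2$.

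Suppose that all $n$ kicks are made. Each raises $\av Q$ by at least $pmN/2$, and~\eqref{hyp} gives
\[
\Delta\ge\av Q^2/2\kappa N\ge n^2p^2m^2N/8\kappa-o(N).
\]
By~\eqref{kick}, however, each kick raises $\Delta$ by at most $Cp^2N$, with $C$ independent of $n$. For large $n$ this is a contradiction. Some step therefore fails, and its initial state $Y$ has $\av{A(\theta)-A}\ge cN$, where $A(\theta)=e^{iH\theta}Ae^{-iH\theta}$.

\emph{A rare branch.} Choose $a$ with probability density $\sqrt{N/2\pi\gamma}\,\|G_aY\|^2$, whose mean is $\av A_Y/N$. Averaged over $a$, the normalised states $G_aY$ form a mixture of the states $e^{ip'A}Y$, with $p'$ Gaussian of variance $1/4\gamma N$. The Lieb--Robinson bound~\cite{LR} gives $\|[A,A(\theta)]\|\le C_\theta N$, so this mixing changes $\av{A(\theta)}$ by $o(N)$. Outcomes with $|a|>m$ or $\|G_aY\|<1/N$ contribute $o(1)$ to the averages of $a$ and $\av{A(\theta)}/N$. There is therefore an $a\in[-m,m]$ with $\|G_aY\|\ge1/N$ for which $Y'=G_aY/\|G_aY\|$ has $\av{A(\theta)}/N\ge a+c/2$.

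Pass to a subsequence on which $a$ converges. By~\eqref{filter}, the normalisation of
\[
Z=P_a\oplus e^{-C_1np^2N}Y'
\]
is a pointer state with value $a$. Its constants $s'/2$ and $\gamma$ do not depend on $\theta$.

\emph{Amplification.} Let $Z$ evolve freely until $\theta$, and then apply the field for a time $t_1$. On the second branch, use~\eqref{tilt} with $u=\epsilon(\theta+t_1-t)$. The two expectation values in~\eqref{tilt} cancel, and $E\le C(\theta^{-2}+\epsilon t_1)+o(1)$. With Jensen's inequality at time $\theta$, this gives
\[
\frac{\ln\|Z_{\theta+t_1}\|}{\epsilon t_1N}\ge a+\frac c2-C\Big(\frac{t_1}\theta+\sqrt{\epsilon t_1^3}+\frac1{\epsilon t_1\theta^2}\Big)-o(1).
\]
Up to $o(1)$, the left side is the average of $\av A/N$ over the time during which the field acts. Take $t_1=c_1\epsilon^{-1/3}$ with $c_1$ small, and then $\theta=C_2\epsilon^{-1/3}$ with $C_2$ large. The right side then exceeds $a+c/4$ for large $N$, which proves the claim with $\delta_0=c/5$.
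\end{proof}

\section{Conclusions}
We have shown that the two assumptions behind spontaneous unitarity breaking hold for general spin Hamiltonians, and we have found their precise limits. A non-unitary field is amplified by the size of an object exactly when it couples to a kink in the free energy, and all other details of the field drop out. The ordered state that it selects is protected for a time of order $(\epsilon J^2)^{-1/3}$, where $J$ is the interaction strength. No longer protection holds in general, because the field also amplifies rare components of the state in which the order parameter is already moving.

The results concern bounded spins and fields of bounded strength. They do not directly cover white noise, or the unbounded position of a mirror. For short-range interactions the optimality proof uses specially prepared pointer states, and systems with only a discrete symmetry may be stable for longer.

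For experiments, the turning time offers a second signature of broken unitarity, which does not require a cat state to be prepared. A unitary stray field of strength $\epsilon$ needs a time of at least order $(\epsilon J)^{-1/2}$ to turn an isolated, isotropic antiferromagnet. A non-unitary field of the same strength can do so in the parametrically shorter time $(\epsilon J^2)^{-1/3}$.

\end{document}
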